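\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\tG}{\widetilde{G}}
\newcommand{\tH}{\widetilde{H}}
\newcommand{\tM}{\widetilde{M}}
\newcommand{\tT}{\widetilde{T}}
\newcommand{\tS}{\widetilde{S}}
\newcommand{\Wa}{W^{\mathrm{af}}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\fa}{\mathfrak{a}}

\begin{document}

\title{On the support of transfer factors in real twisted endoscopy}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper determines where the Kottwitz-Shelstad transfer factors of a real reductive group are nonzero. For any real form, any twisting automorphism and any endoscopic datum, a strongly regular element is a norm if and only if a certain Levi subgroup is relevant and one explicit congruence holds in a lattice. This extends a theorem of Shelstad from the fundamental case to all cases. It is deduced from a criterion for an arbitrary semisimple twisted conjugacy class to contain a real point. Congruences of the same kind decide which Langlands packets, tempered or not, and which Adams-Johnson packets contain a representation fixed by the twist. The main tool is an affine involution attached to each point of a twisted Cartan subgroup.
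\end{abstract}

\tableofcontents

\section{\textbf{Introduction}}

Our aim is to find the support of the factors $\Delta(\gamma_1,\delta)$ that govern twisted endoscopic transfer for a real reductive group $G$ with an automorphism $\theta$ \cite{KS99}. Such a factor is nonzero exactly when $\gamma_1$ is a norm of $\delta$, so the problem is to decide which elements of an endoscopic group are norms from $G(\R)$. In standard endoscopy the answer is familiar: the Levi subgroup in which the element is elliptic must be relevant to $G$. In the twisted case the answer can change from one connected component of a Cartan subgroup to another, and the norm correspondence can be empty even for a split group.

Shelstad treats the \emph{fundamental case}, in which $G$ and the endoscopic group $H$ share their fundamental tori. Theorem 3.12 of \cite{Sh} says that in this case some fundamental element is the norm of a $\theta$-fundamental element if and only if $G(\R)$ contains a $\theta$-fundamental element. Waldspurger \cite[1.14]{Wa} characterizes the elliptic norms for an elliptic datum by an abelian invariant. Over $\R$ his criterion produces a norm from some member of a $K$-space, which need not be the given form. Kaletha and Mezo \cite{KM26} study norms of elliptic elements in proving the character identities for discrete parameters. These results do not identify the norms from a given real form, and the difference matters. For $PU(5,1)$ with complex conjugation, every strongly regular elliptic element of $SO(4,3)$ is a norm from the $K$-space. None of them is a norm from $PU(5,1)$, although certain nonelliptic elements are; see Example \ref{ex:unitary}.

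We solve the problem with no assumption on the real form, the datum or the torus. Write a strongly $G$-regular endoscopic element as $\exp(2\pi i x)$, relative to a base point, and let $a$ be the Galois action on the cocharacters of its centralizer. Then $a$ determines a set $I$ of simple roots of $G$, and $\lambda=x+a\bar x$ records the connected component of the Cartan subgroup in which the element lies. On the other side, $(G,\theta)$ provides the set $I_0$ of simple roots of a minimal Levi subgroup, the cocharacter lattice $X_0$ of a maximal split torus, and one vector $\lambda_0$. Our main result, Theorem \ref{thm:main}, is that the element is a norm if and only if
\[
I\supseteq I_0\qquad\text{and}\qquad \lambda\in\lambda_0+Q_I+NX_0 .
\]
Here $N$ is averaging under $\theta$, and $Q_I$ is the image under $N$ of the coroot lattice of $I$. It follows that the norms in a Cartan subgroup fill a single coset of an open subgroup. It also follows that a connected component of the endoscopic space contains a norm if and only if its most compact elements are norms, so that relevance of a datum is decided by one test for each component. We recover Shelstad's theorem, with its condition on $G(\R)$ evaluated, in Corollary \ref{cor:fund}. All this rests on Theorem \ref{thm:real}, which says when a semisimple twisted conjugacy class, regular or not, has a real point.

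The spectral counterpart of the problem is to decide when a packet preserved by the twist has a fixed member. Lemma 9.2 of \cite{Sh} does this for the discrete and fundamental series, and \cite{AV15} computes the action of a pinned involution on individual Langlands parameters. We give a criterion for every Langlands packet (Theorem \ref{thm:L}) and for the Adams-Johnson packets (Theorem \ref{thm:AJ}). Already for limits of discrete series the existence of $\theta$-fundamental elements is not sufficient.

Our tool is the \emph{symbol} of a point of a twisted Cartan subgroup, namely the affine involution $y\mapsto\lambda-ay$. It normalizes a twisted affine Weyl group, and Cayley transforms move it until it preserves an alcove. The description of twisted conjugacy classes by an alcove is well known; see \cite{MW}. Our use of Cayley transforms parallels the work of Ben Messaoud and Rousseau \cite{BR07} on Cartan subalgebras of almost compact affine algebras. The class of $\lambda$ modulo $Q_I$ plays the role of Waldspurger's abelian invariant.

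Part 2 introduces symbols and describes those that occur in one connected component of $G(\R)\theta$. Part 3 contains the results on norms, and Part 4 those on packets. We are concerned throughout with nonvanishing. We do not compute values of transfer factors, and we do not treat Arthur packets with singular infinitesimal character.

\section{\textbf{Twisted tori and alcoves}}

Here we fix notation and define symbols. The result needed later is Proposition \ref{prop:alcove}.

\subsection{Twisted spaces and coordinates}

Let $G$ be a connected reductive group over $\R$, identified with its complex points, and let $\sigma$ denote complex conjugation. Let $\theta$ be an $\R$-automorphism of $G$ that has finite order on the identity component of the center $Z_G$. We work with the coset $\tG=G\theta$ in $G\rtimes\theta^{\Z}$. Thus $\tG(\R)=G(\R)\theta$, and $G$-conjugacy in $\tG$ is $\theta$-twisted conjugacy in $G$. Each inner form of a quasi-split pair, in the sense of \cite[Section 2.1]{Sh}, provides such a space.

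A \emph{pair} $(B,T)$ is a Borel subgroup together with a maximal torus in it, neither assumed real. An element $\delta\in\tG$ is \emph{semisimple} if it normalizes a pair. Write $G_\delta$ for the identity component of its centralizer in $G$. We use the following results of Steinberg \cite{St68}; see also \cite[Chapter 1]{KS99} and \cite[1.2, 1.3]{Wa}.

\begin{itemize}
\item[(S1)] If $\delta$ normalizes $(B,T)$, then $G_\delta$ is reductive, $(B\cap G_\delta,T\cap G_\delta)$ is a pair in $G_\delta$, and $T$ is the centralizer of $T\cap G_\delta$. Every pair in $G_\delta$ arises in this way. If $\delta$ preserves a splitting, this correspondence of pairs is bijective, and the sums of the root vectors of the splitting over $\delta$-orbits are simple root vectors for $G_\delta$.
\item[(S2)] If $G$ is semisimple and simply connected, the centralizer of a semisimple element of $\tG$ is connected.
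\end{itemize}

Conjugation identifies the cocharacter lattices of all pairs with one lattice $X$. Let $D$ be the set of simple roots and $\Omega$ the Weyl group. Since $\tG$ and $\sigma$ permute the pairs, they induce commuting automorphisms $\theta^*$ and $\sigma^*$ of $(X,D)$, of finite order. Put
\[
V=(X\otimes\R)^{\theta^*},\qquad W=\Omega^{\theta^*},\qquad \Lambda=NX,
\]
where $N:X\otimes\R\to V$ is averaging under $\theta^*$. For a $\theta^*$-stable subset $I$ of $D$, let $Q_I$ be the lattice spanned by the $N\alpha^\vee$ with $\alpha\in I$, and let $W_I$ be the intersection of $W$ with the Weyl group of $I$. Set $Q=Q_D$.

The distinct vectors $N\alpha^\vee$, $\alpha\in D$, form a base of a reduced root system with Weyl group $W$. It is the root system of the connected fixed group of the pinned automorphism dual to $\theta^*$. In particular $Q\cap\R Q_I=Q_I$. The chambers of $W$ in $V$ are cut out by the roots of $G$. We have $V=\R Q\oplus V^W$, and we call the vectors in $V^W\otimes\C$ \emph{central}; all roots vanish on them.

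Given a pair $(B,T)$, let $\tT$ be its normalizer in $\tG$, and let $\tS$ be the set of $T$-conjugacy classes in $\tT$. The set $\tS$ does not depend on the pair, it carries an action of $W$, and $\tS/W$ is the set of semisimple conjugacy classes in $\tG$ \cite[1.8]{Wa}. Choose $e\in\tT$ that preserves a splitting based on $(B,T)$. For $x\in V_\C=V\otimes\C$ write
\[
[x]=\text{the class of }\exp(2\pi i x)\,e\text{ in }\tS .
\]
This identifies $\tS$ with $V_\C/\Lambda$, with $W$ acting linearly. An element of $\tT$ whose class is $[c]$, with $c$ central, is $T$-conjugate to an element of $Z_Ge$. It therefore preserves a splitting based on $(B,T)$.

Complex conjugation induces an involution $\sigma^*$ of $\tS$. It carries $[0]$ to $z[0]$ for some $z\in Z_G$. Write $z=\exp(2\pi i\xi)$, so that the roots take integer values on $\xi$, and put $\zeta=N\xi$. We call $e$ a \emph{base point} if $\zeta\in V$. This holds if $e\in G_{der}\theta$, since then $z$ may be taken of finite order. We fix a base point. Integrality of $\xi$ gives
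\begin{equation}\label{eq:int}
(w-1)(\zeta+\Lambda)\subseteq Q\qquad(w\in W).
\end{equation}
Each $a\in W\sigma^*$ acts on $\tS$ by $a[x]=[\zeta-a\bar x]$. We will always write $x=u+iv$ with $u,v\in V$. Then
\begin{equation}\label{eq:fixed}
a[x]=[x]\quad\Longleftrightarrow\quad av=v\ \text{ and }\ u+au\in\zeta+\Lambda .
\end{equation}

\subsection{Marked points and symbols}

If $(B,T)$ is a pair with $T$ defined over $\R$, its \emph{type} is the action $a$ of $\sigma$ on $X_*(T)=X$. A \emph{marked point} is a triple $(\delta,B,T)$, where $T$ is defined over $\R$ and $\delta\in\tG(\R)$ normalizes $(B,T)$. By (S1) every semisimple real point can be marked. Hence each connected component of $\tG(\R)$ contains marked points.

The type $a$ of a marked point commutes with $\theta^*$, so it is an involution in $W\sigma^*$. Conjugation on $\tT$ induces the action of $a$ on $\tS$. A \emph{logarithm} of the marked point is a vector $x$ such that the class of $\delta$ in $\tS$ is $[x]$. Since $\delta$ is real, \eqref{eq:fixed} holds.

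For $a\in W\sigma^*$ and $\lambda\in\zeta+\Lambda$, define an affine transformation of $V$ by
\[
\iota(a,\lambda):\ y\longmapsto\lambda-ay .
\]
We call it a \emph{symbol} if it is an involution, that is, if $a^2=1$ and $a\lambda=\lambda$. The symbol of a marked point with type $a$ and logarithm $x$ is $\iota(a,u+au)$. Its fixed space is $u+V^{-a}$, where $V^{\pm a}$ denotes the fixed space of $\pm a$. A symbol is \emph{realized} in a subset $U$ of $\tG(\R)$ if it comes from a marked point with $\delta\in U$.

Given a marked point with logarithm $x$ and symbol $\iota$, we may move it in two ways.

\begin{itemize}
\item[(M1)] For $g\in\Lambda\rtimes W$, a change of $B$ and of the logarithm gives a marking of the same $\delta$ with logarithm $gx$ and symbol $g\iota g^{-1}$.
\item[(M2)] Suppose $x'=u'+iv'$ satisfies $\iota u'=u'$ and $av'=v'$. Then $\xi=x'-x$ satisfies $\xi+a\bar\xi=0$, so $\exp(2\pi i\xi)$ lies in $T(\R)^0$. Hence $(\exp(2\pi i\xi)\delta,B,T)$ is a marked point in the same component of $\tG(\R)$, with logarithm $x'$ and symbol $\iota$.
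\end{itemize}

Put $\Wa=Q\rtimes W$ and $\Wa_I=Q_I\rtimes W_I$. By \eqref{eq:int}, each $\iota(a,\lambda)$ normalizes $\Wa$, and
\begin{equation}\label{eq:coset}
\Wa\,\iota(a,\lambda)=\{\iota(a',\lambda'):a'\in W\sigma^*,\ \lambda'\in\lambda+Q\}.
\end{equation}

\begin{lemma}\label{lem:sc}
Let $(\delta,B,T)$ be a marked point with logarithm $x$ and symbol $\iota$.

(i) Taking linear parts maps the stabilizer of $x$ in $\Wa$ isomorphically onto the Weyl group of $G_\delta$.

(ii) Every symbol realized in the connected component of $\delta$ is conjugate under $\Lambda$ to an element of $\Wa\iota$.
\end{lemma}

\begin{proof}
Write $x=y+c$ with $y\in Q\otimes\C$ and $c$ central. Let $G_{sc}$ be the simply connected cover of $G_{der}$, and let $\theta_\delta$ be its automorphism induced by $\delta$. The map $G_{sc}\theta_\delta\to\tG$ given by $g\theta_\delta\mapsto g\delta$ commutes with conjugation and with $\sigma$. The lattice $\Lambda$ for $G_{sc}\theta_\delta$ is $Q$. The element $\exp(-2\pi iy)\theta_\delta$ maps to an element of class $[c]$, so it preserves a splitting and may be taken as base point. In these coordinates $\theta_\delta$ has logarithm $y$, and the map on the sets $\tS$ is $[y']\mapsto[y'+c]$.

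For (i), the stabilizer of $x$ in $\Wa$ is that of $y$. It is isomorphic to the stabilizer in $W$ of the class $[y]$ for $G_{sc}\theta_\delta$. An element of $W$ fixes this class if and only if it has a representative in $G_{sc}$ centralizing $\theta_\delta$. By (S2) such elements form the Weyl group of $(G_{sc})_{\theta_\delta}$, which is that of $G_\delta$.

For (ii), let $(\delta',B',T')$ be a marked point of type $a'$ in the same component. Then $\delta'=gz\delta$ with $g\in G_{sc}(\R)$ and $z\in Z_G(\R)^0$. We have $z=\exp(2\pi i\xi)$ with $\xi+\sigma^*\bar\xi=0$ and $N\xi$ central. Replacing $\delta$ by $z\delta$ and $x$ by $x+N\xi$ does not change $\iota$, so assume $z=1$. Then $g\theta_\delta$ is a marked point of $G_{sc}\theta_\delta$ of type $a'$. Let $y'$ be a logarithm for it. By \eqref{eq:fixed} for $G_{sc}\theta_\delta$,
\[
y'+a'\bar y'\equiv y+a\bar y\pmod Q .
\]
Now $x'=y'+c$ is a logarithm of $\delta'$, and $a'\bar c=a\bar c$. So $x'+a'\bar x'\equiv x+a\bar x$ modulo $Q$. By \eqref{eq:coset} the symbol attached to $x'$ lies in $\Wa\iota$. The other logarithms of $\delta'$ give its conjugates under $\Lambda$.
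\end{proof}

\subsection{Reduced symbols}

The group $\Wa$ is an affine Weyl group, acting trivially in the central directions. We speak of its walls and alcoves in $V$. It permutes the alcoves simply transitively, and the closure of an alcove meets each orbit exactly once \cite[V.3, VI.2]{Bo}. A coset \eqref{eq:coset} therefore contains exactly one element preserving a given alcove.

Call a symbol \emph{reduced} if it preserves an alcove. Since alcoves are convex, this is the same as requiring that no wall contain its fixed space.

\begin{lemma}\label{lem:cayley}
Let $U$ be a connected component of $\tG(\R)$, and let $\iota$ be realized in $U$. Suppose the wall of a reflection $r\in\Wa$ contains the fixed space of $\iota$. Then $r\iota$ is a symbol realized in $U$, and its fixed space has dimension one more than that of $\iota$.
\end{lemma}

\begin{proof}
Let $u$ be fixed by $\iota$. By (M2) there is a marked point $(\delta,B,T)$ in $U$ with symbol $\iota$ and logarithm $u$. Let $a$ be its type. By Lemma \ref{lem:sc}(i), the linear part $s$ of $r$ is the reflection in a root $\beta$ of $G_\delta$. This root vanishes on $V^{-a}$, so it is a real root. The Cayley transform attached to $\beta$ is an element $g\in G_\delta$ such that $g^{-1}\sigma(g)$ normalizes $T\cap G_\delta$ and represents $s$. Then $(\delta,gBg^{-1},gTg^{-1})$ is a marked point with logarithm $u$ and type $sa$. Its symbol fixes $u$, and so equals $r\iota$. Finally, $V^{-sa}=V^{-a}\oplus\R\beta^\vee$.
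\end{proof}

\begin{proposition}\label{prop:alcove}
Let $U$ be a connected component of $\tG(\R)$, and let $\iota$ be realized in $U$.

(i) Each element of $\Wa\iota$ that preserves an alcove is a symbol realized in $U$.

(ii) The reduced symbols realized in $U$ form one conjugacy class under $\Lambda\rtimes W$. Among the symbols realized in $U$, they are exactly those whose fixed space has the largest dimension.

(iii) Let $x=u+iv$, with $v$ central and $\sigma^*v=v$. If some element of $\Wa\iota$ fixes $u$, then $U$ contains a marked point with logarithm $x$.
\end{proposition}

\begin{proof}
Repeated use of Lemma \ref{lem:cayley} yields a reduced symbol $\tau\in\Wa\iota$ realized in $U$. Its conjugates under $\Wa$ lie in the same coset and are realized in $U$ by (M1). Every alcove is preserved by one of them, so they are all the elements of the coset that preserve an alcove. This proves (i).

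The first assertion of (ii) now follows from Lemma \ref{lem:sc}(ii), and the second from Lemma \ref{lem:cayley}.

For (iii), choose an alcove whose closure contains $u$, and let $\tau'\in\Wa\iota$ preserve it. By hypothesis $\tau'u$ lies in the $\Wa$-orbit of $u$. Both points lie in the closed alcove, so $\tau'u=u$. Also $v$ is fixed by every element of $W\sigma^*$. Now apply (i) and (M2) to $\tau'$.
\end{proof}

\section{\textbf{Norms in the general case}}

We first decide which semisimple classes in $\tG$ have real points. We then apply the answer to transfer factors, and finish with the fundamental case and an example.

\subsection{Cosets attached to Levi subgroups}

Fix a minimal $\R$-parabolic subgroup $P_0$ with Levi subgroup $M_0$ over $\R$. Let $A_0$ be the maximal split torus in $M_0$, and let $I_0\subseteq D$ be the type of $P_0$. All choices of $(P_0,M_0)$ are conjugate under $G(\R)$, so the normalizer of $(P_0,M_0)$ in $\tG$ has real points. It therefore contains a marked point $(\delta_0,B_0,T_0)$ with $T_0\subseteq M_0$ and $B_0\subseteq P_0$. Let $\iota(\sigma_0,\lambda_0)$ be its symbol.

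The involution $\sigma_0$ lies in $W_{I_0}\sigma^*$ and acts as $-1$ on $I_0$. Its fixed lattice in $X$ is
\[
X_0=X_*(A_0).
\]
A dominant vector $v\in V$ is fixed by $\sigma_0$ if and only if $\sigma^*v=v$ and the roots in $I_0$ vanish on $v$.

Call $I\subseteq D$ \emph{relevant} if it contains $I_0$ and is stable under $\theta^*$ and $\sigma^*$. For such $I$ define
\begin{equation}\label{eq:L}
\cL_I=\lambda_0+Q_I+NX_0\ \subseteq\ \zeta+\Lambda .
\end{equation}
Let $P_I\supseteq P_0$ and $M_I\supseteq M_0$ be the standard parabolic and Levi subgroups of type $I$, and let $\tM_I=M_I\delta_0$ be their common normalizer in $\tG$. We extend each pair in $M_I$ to a pair in $G$ by the unipotent radical of $P_I$. Since $P_I$ is real, $\tM_I$ then has the same $V$, $\Lambda$, $\tS$, $\sigma^*$ and base point as $\tG$. Part 2 applies to it, with $W_I$ and $Q_I$ in place of $W$ and $Q$.

\begin{lemma}\label{lem:L}
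Let $I$ be relevant, $a\in W_I\sigma^*$ and $\lambda\in\zeta+\Lambda$. Then $\lambda\in\cL_I$ if and only if $\iota(a,\lambda)\in\Wa_I\iota$ for some symbol $\iota$ realized in $\tM_I(\R)$.
\end{lemma}

\begin{proof}
An element $t=\exp(2\pi i\xi)$ of $T_0$ is real if and only if $\mu=\xi+\sigma_0\bar\xi$ lies in $X$. In that case $\mu\in X_0$, and each $\mu\in X_0$ arises from $\xi=\mu/2$. The marked point $(t\delta_0,B_0,T_0)$ has symbol $\iota(\sigma_0,\lambda_0+N\mu)$. By \eqref{eq:coset} this proves the direct implication.

For the converse, Matsumoto's theorem gives $M_I(\R)=M_I(\R)^0A_0(\R)$ \cite[14.4]{BT65}. Thus each component of $\tM_I(\R)$ contains one of the points $t\delta_0$. By Lemma \ref{lem:sc}(ii), a symbol $\iota(a',\lambda')$ realized in $\tM_I(\R)$ has
\[
\lambda'\in\lambda_0+NX_0+Q_I+(1+a')\Lambda .
\]
Since $a'\in W_I\sigma_0$, we have
\begin{equation}\label{eq:absorb}
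(1+a')\Lambda\subseteq Q_I+N(1+\sigma_0)X\subseteq Q_I+NX_0 .
\end{equation}
So $\lambda'\in\cL_I$. If $\iota(a,\lambda)\in\Wa_I\iota(a',\lambda')$, then $\lambda\in\lambda'+Q_I\subseteq\cL_I$.
\end{proof}

The lemma shows, in particular, that $\cL_I$ does not depend on the choice of $\delta_0$.

\subsection{Real points in semisimple classes}

Each semisimple class in $\tG$ is represented by some $[u+iv]$ with $v$ dominant.

\begin{theorem}\label{thm:real}
Let $x=u+iv$ with $v$ dominant, and let $I$ be the set of simple roots that vanish on $v$. The conjugacy class of $[x]$ meets $\tG(\R)$ if and only if $\sigma_0v=v$ and
\[
u+au\in\cL_I\quad\text{for some }a\in W_I\sigma^* .
\]
\end{theorem}

The condition $\sigma_0v=v$ makes $I$ relevant, so that $\cL_I$ is defined.

\begin{proof}
Suppose the class has a real point $\delta$. By (M1) there is a marking $(\delta,B,T)$ with logarithm $x$. Let $a$ be its type. Because $av=v$, the vector $v$ is a real linear combination of cocharacters of $T$ defined over $\R$. The parabolic subgroup $P\supseteq B$ of type $I$ and its Levi subgroup $M\supseteq T$ are determined by $v$, so both are defined over $\R$. They are normalized by $\delta$. After conjugating by $G(\R)$ we may assume that $(P,M)=(P_I,M_I)$, with $I$ relevant. We now have a marked point of $\tM_I$. Hence $a\in W_I\sigma^*=W_I\sigma_0$. Since $W_I$ fixes $v$, we get $\sigma_0v=v$. Lemma \ref{lem:L} gives $u+au\in\cL_I$.

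Conversely, assume both conditions. Then $v$ is central for $M_I$ and fixed by $\sigma^*$. By Lemma \ref{lem:L}, the map $\iota(a,u+au)$ lies in $\Wa_I\iota$ for some $\iota$ realized in $\tM_I(\R)$. This map fixes $u$. Proposition \ref{prop:alcove}(iii), applied to $\tM_I$, provides a real point with logarithm $x$.
\end{proof}

For an involution $a\in W\sigma^*$, let $I(a)$ be the set of simple roots that vanish on $V^a$. Call $a$ \emph{standard} if $V^a$ contains a dominant vector $v$ on which no simple root outside $I(a)$ vanishes. Every $a$ is $W$-conjugate to a standard involution: choose $v\in V^a$ generic and move it into the dominant chamber.

If $a$ is standard, then $\sigma^*v$ is dominant and $W$-conjugate to $av=v$. So $\sigma^*v=v$, the set $I(a)$ is $\sigma^*$-stable, and $a\in W_{I(a)}\sigma^*$.

\begin{corollary}\label{cor:symbol}
A symbol $\iota=\iota(a,\lambda)$ with $a$ standard is realized in $\tG(\R)$ if and only if $I(a)\supseteq I_0$ and $\lambda\in\cL_{I(a)}$.
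\end{corollary}

\begin{proof}
The vectors $x=u+iv$ with $\iota u=u$ and $av=v$ make up a real form of the complex affine space $V_\C$. Those for which $v$ is dominant and vanishes on no simple root outside $I(a)$ form a nonempty open subset. We may choose $x$ in this subset so that $[x]$ has trivial stabilizer in $W$. Then $a$ is the only element of $W\sigma^*$ fixing $[x]$, and any marked point with logarithm $x$ has symbol $\iota$. With (M1) and (M2), this shows that $\iota$ is realized if and only if the class of $[x]$ has a real point.

Now apply Theorem \ref{thm:real}. The condition $\sigma_0v=v$ becomes $I(a)\supseteq I_0$. By \eqref{eq:fixed}, the only element of $W_{I(a)}\sigma^*$ that can satisfy the second condition is $a$.
\end{proof}

\subsection{Consequences for geometric transfer factors}

Let $\varpi$ be a character of $G(\R)$, and let $\mathfrak e$ be an endoscopic datum for $(G,\theta,\varpi)$. We use the intrinsic form of \cite[Section 5.4]{KS99} given in \cite[1.5--1.8]{Wa}, and need the following facts from there.

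The datum provides a quasi-split group $H$ and a twisted space $\tH$ under $H$, whose elements act on $H$ by inner automorphisms. The set $\tS$ for $\tH$ is identified with that for $\tG$, and the two spaces have the same $V$, $\Lambda$ and base point. The Weyl group $W_H$ lies in $W$, the coroot lattice $Q_H$ lies in $Q$, and the quasi-split Galois action for $\tH$ is given by an element of $W\sigma^*$. Consequently a symbol for $\tH$ is a symbol for $\tG$, and $\Wa_H=Q_H\rtimes W_H$ is a subgroup of $\Wa$. If $\tH(\R)$ is empty there are no norms. Otherwise Part 2 applies to $\tH$.

A semisimple $\gamma\in\tH(\R)$ is \emph{strongly $G$-regular} if its class $[x]$ has trivial stabilizer in $W$. Such a $\gamma$ is a \emph{norm} of $\delta\in\tG(\R)$ if $\delta$ lies in the conjugacy class of $[x]$. We reserve the word norm for strongly $G$-regular elements. The factor $\Delta(\gamma_1,\delta)$ is defined for $\gamma_1$ in a $z$-extension of $\tH$ whose real points map onto $\tH(\R)$. By construction it is nonzero exactly when the image $\gamma$ of $\gamma_1$ is a norm of $\delta$.

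\begin{theorem}\label{thm:main}
Let $(G,\theta)$ and $\mathfrak e$ be arbitrary.

(i) Let $\gamma\in\tH(\R)$ be strongly $G$-regular. Conjugate its symbol $\iota(a,\lambda)$ by $W$ so that $a$ is standard. There exists $\delta\in\tG(\R)$ with $\Delta(\gamma_1,\delta)\neq0$ if and only if
\[
I(a)\supseteq I_0\qquad\text{and}\qquad\lambda\in\lambda_0+Q_{I(a)}+NX_0 .
\]

(ii) Let $T_H$ be a maximal torus of $H$ over $\R$, and let $\tT_H$ be its centralizer in $\tH$. Conjugate its type $a$ by $W$ so that it is standard. Then $\tT_H(\R)$ contains a norm if and only if $I(a)\supseteq I_0$ and $\cL_{I(a)}$ meets $V^a$. In that case its norms are the strongly $G$-regular points of a single coset of an open subgroup of $T_H(\R)$.

(iii) Let $U$ be a connected component of $\tH(\R)$. Among its strongly $G$-regular elements, consider those whose centralizer in $H$ has the least split rank. If $U$ contains a norm, then all these elements are norms.
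\end{theorem}

\begin{proof}
Let $x$ be the logarithm of $\gamma$ that gives the symbol $\iota=\iota(a,\lambda)$. As $a$ is the only element of $W\sigma^*$ fixing $[x]$, a marked point of $\tG$ with logarithm $x$ has symbol $\iota$. Conversely, if $\iota$ is realized in $\tG(\R)$, then (M2) provides such a point. Thus
\begin{equation}\label{eq:norm}
\gamma\text{ is a norm}\quad\Longleftrightarrow\quad\text{its symbol is realized in }\tG(\R).
\end{equation}
Now (i) follows from Corollary \ref{cor:symbol}.

For (ii), $\tT_H(\R)$ is the set of $a$-fixed points in $\tS$. By \eqref{eq:fixed}, the map $[x]\mapsto u+au$ identifies its set of components with
\[
\bigl((\zeta+\Lambda)\cap V^a\bigr)\big/(1+a)\Lambda ,
\]
compatibly with the action of $\pi_0(T_H(\R))=(\Lambda\cap V^a)/(1+a)\Lambda$. Every component contains strongly $G$-regular points. By (i) there are no norms unless $I(a)\supseteq I_0$, and then the components containing norms come from $\cL_{I(a)}\cap V^a$. This set is either empty or a coset of $(Q_{I(a)}+NX_0)\cap V^a$, a group that contains $(1+a)\Lambda$ by \eqref{eq:absorb}.

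For (iii), the split rank in question is $\dim V^a$. By (M2), each symbol realized in $U$ belongs to a strongly $G$-regular element. By Proposition \ref{prop:alcove}(ii) for $\tH$, the elements under consideration are those whose symbols are reduced for $\Wa_H$, and these symbols are conjugate under $\Lambda\rtimes W_H$. By \eqref{eq:norm} and (M1), it suffices to show that one of these symbols is realized in $\tG(\R)$.

By hypothesis some symbol $\iota$ is realized both in $U$ and in $\tG(\R)$. If it is not reduced for $\Wa_H$, its fixed space lies in the wall of a reflection $r\in\Wa_H\subseteq\Wa$. Lemma \ref{lem:cayley}, applied to $\tH$ and to $\tG$, shows that $r\iota$ is again realized in both. The fixed space has grown, so after finitely many steps we reach a symbol that is reduced for $\Wa_H$.
\end{proof}

Thus $\Delta$ is not identically zero if and only if, for some component $U$ of $\tH(\R)$, one element as in (iii) passes the test in (i).

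\begin{remark}
For $\theta=1$ we may take $e=\delta_0=1$ and $\lambda_0=0$. If $a$ is standard and $I(a)\supseteq I_0$, then $\Lambda\cap V^a\subseteq X_0$. The congruence is then automatic, and we recover the criterion of standard endoscopy.
\end{remark}

\subsection{The fundamental case}

Let $a_f$ be the element of $W\sigma^*$ that carries $D$ to $-D$. The \emph{fundamental pairs} of \cite[Section 2.2]{Sh} are the pairs of type $a_f$. Equivalently, they are the pairs $(B,B\cap\sigma B)$ with $B$ opposite to $\sigma B$. A real point is \emph{$\theta$-fundamental} if it normalizes such a pair. With Part 4 in view, we allow parabolic subgroups in place of $B$.

\begin{proposition}\label{prop:parab}
Let $J\subseteq D$ be stable under $\theta^*$ and $-a_f$. The following are equivalent:

(i) some element of $\tG(\R)$ normalizes a parabolic subgroup $P$ of type $J$ that is opposite to $\sigma P$;

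(ii) $\cL_D$ meets $V^{a_f}+\R Q_J$.
\end{proposition}

\begin{proof}
Suppose $\delta\in\tG(\R)$ normalizes $P$ as in (i). Then it normalizes the real group $L=P\cap\sigma P$. Choose a marked point of $L\delta$ and extend its pair by the unipotent radical of $P$. We obtain a marked point of $\tG$ whose type $a$ carries the roots of $P$ to their negatives. So does $a_f$, and hence $a\in W_Ja_f$. If $x$ is a logarithm, then $u+au$ lies in $u+a_fu+\R Q_J$. It lies in $\cL_D$ by Lemma \ref{lem:L}. This gives (ii).

Conversely, let $\lambda$ lie in the intersection, and put $\iota=\iota(a_f,\lambda)$. By Lemma \ref{lem:L}, $\iota\in\Wa\iota_1$ for some realized symbol $\iota_1$. Hence $\iota^2\in\Wa$. But $\iota^2$ is translation by $\lambda-a_f\lambda$, which belongs to $\R Q_J$. So $\iota^2\in\Wa_J$. Also $\iota$ normalizes $\Wa_J$, by \eqref{eq:int}. Let $\tau\in\Wa_J\iota$ preserve an alcove of $\Wa_J$. Then $\tau^2$ is an element of $\Wa_J$ preserving that alcove, so $\tau^2=1$.

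We claim that $\tau$ is reduced. No wall of $\Wa_J$ contains its fixed space. Any other wall of $\Wa$ is parallel to the kernel of a positive root $\beta$ outside the span of $J$. Write $\tau=\iota(a,\lambda')$, with $a\in W_Ja_f$. If this wall contained the fixed space, then $\beta$ would vanish on $V^{-a}$, so $a\beta$ and $\beta$ would agree on $V$. This is impossible because $a\beta$ is a negative root.

By Proposition \ref{prop:alcove}(i), $\tau$ is the symbol of a marked point $(\delta,B,T)$. The parabolic subgroup of type $J$ containing $B$ is normalized by $\delta$. It is opposite to its conjugate because $a\in W_Ja_f$.
\end{proof}

In our terms, the fundamental case of \cite{Sh} is that in which the type of a fundamental torus of $H$ is $W$-conjugate to $a_f$; compare Lemma 3.3(i) there. The next statement contains \cite[Theorem 3.12(ii)]{Sh}.

\begin{corollary}\label{cor:fund}
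There is a $\theta$-fundamental element in $\tG(\R)$ if and only if
\[
\lambda_0\in V^{a_f}+Q+NX_0 .
\]
In the fundamental case, this is also the condition for there to exist fundamental $\gamma_1$ and $\theta$-fundamental $\delta$ with $\Delta(\gamma_1,\delta)\neq0$.
\end{corollary}

\begin{proof}
The first assertion is Proposition \ref{prop:parab} for $J=\emptyset$. In the fundamental case, every symbol of type $a_f$ is $W$-conjugate to the symbol of a strongly $G$-regular point on a fundamental torus of $H$. The second assertion then follows from \eqref{eq:norm} and its proof.
\end{proof}

\begin{remark}
The fundamental case does not include all elliptic data for cuspidal groups. The group $SO(3,1)$ is an elliptic endoscopic group for $Sp(4)$, with $\theta=1$, and it has no elliptic maximal torus. Thus Lemma 3.8(ii) and Corollary 3.9 in the arXiv version of \cite{Sh} need a further hypothesis. We do not use them.
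\end{remark}

\begin{example}\label{ex:unitary}
Let $G=PU(p,q)$ be defined by a real symmetric matrix, with $p+q=2m\geq4$ and $p>q$. Let $\theta$ act on $G(\R)$ by conjugating matrix entries. The principal endoscopic group is the split group $H=SO(m+1,m)$, and $\tH=H$.

On $X=\Z^{2m}/\Z(1,\dots,1)$ we use the functions $x_j-x_{2m+1-j}$, $1\le j\le m$. They identify $\Lambda$ with the usual cocharacter lattice $\Z^m$ of $H$, and $Q$ with the vectors of even sum. We may take $\delta_0=\theta$. It is defined by a symmetric form, whereas $e$ is defined by an alternating form, and so it has logarithm $(\frac12,\dots,\frac12)$. The involution $\sigma_0$ fixes the first $q$ coordinates and negates the others. Hence
\[
\lambda_0=(\underbrace{1,\dots,1}_{q},0,\dots,0),\qquad NX_0=2\Z^q\times\{0\}.
\]

Let $\gamma\in H(\R)$ be strongly regular, with $k$ eigenvalues of absolute value greater than $1$. Then $I(a)$ corresponds to a Levi subgroup $GL(1)^r\times GL(2)^s\times SO(2m-2k+1)$ of $H$, where $r+2s=k$. On a $GL(1)$ block, $\lambda$ is odd exactly when the eigenvalue is negative. On a $GL(2)$ block it has even sum, and on the last block it vanishes. By Theorem \ref{thm:main}(i), $\gamma$ is a norm if and only if
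\[
k\leq q,\qquad k\equiv q\pmod 2,\qquad\text{and $1$ is its only positive eigenvalue.}
\]

For odd $q$, then, the datum is fundamental and has norms, but no elliptic element is a norm. The group $PU(3,3)$ belongs to the $K$-space of $PU(5,1)$. For it, $NX_0$ contains $(1,1,1)$. So $\cL_D=\Lambda$, and all strongly regular elliptic elements are norms.
\end{example}

\section{\textbf{Twistpackets}}

We now consider the operation $\pi\mapsto\varpi^{-1}\otimes(\pi\circ\theta)$ on irreducible admissible representations of $G(\R)$. As in \cite[Section 4.1]{Sh}, a packet preserved by this operation is \emph{$(\theta,\varpi)$-stable}, and its fixed members form its \emph{twistpacket}. We decide when the twistpacket is nonempty.

\subsection{Fundamental pairs with noncompact roots}\label{sec:noncompact}

In this section $G$ is cuspidal, so that $a_f$ acts as $-1$ on all roots and
\[
\fa=V^{a_f}
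\]
consists of central vectors. Let $J\subseteq D$ be $\theta^*$-stable. Call a fundamental pair \emph{$J$-noncompact} if its simple roots in $J$ are noncompact. For $J=D$ these are the pairs of Whittaker type. Recall that a real group has a fundamental pair of Whittaker type if and only if it is quasi-split; see \cite{Vo78} and \cite[Section 2.3]{Sh}.

Put $a_J=w_Ja_f$, where $w_J$ is the longest element of $W_J$. It is the element of $\Omega\sigma^*$ that preserves the positive roots in the span of $J$ and makes all other positive roots negative. Let $b$ be a standard $W$-conjugate of $a_J$, and put $I=I(b)$.

\begin{proposition}\label{prop:noncompact}
Assume that $G$ has a $J$-noncompact fundamental pair. Then $I\supseteq I_0$. Some $J$-noncompact fundamental pair is normalized by an element of $\tG(\R)$ if and only if
\begin{equation}\label{eq:spec}
\lambda_0\in\fa+Q_I+NX_0 .
\end{equation}
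\end{proposition}

\begin{proof}
For a pair $(B,T)$ of type $a_f$ or $a_J$, let $LU\supseteq B$ be the parabolic subgroup of type $J$, with Levi subgroup $L\supseteq T$ and unipotent radical $U$. Then $L$ is real and $\sigma U$ is opposite to $U$. If $(B_L,T')$ is a pair in $L$, then $(B_LU,T')$ has type $a_J$ when $(B_L,T')$ is defined over $\R$, and type $a_f$ when $(B_L,T')$ is fundamental.

If $(B,T)$ is fundamental and $J$-noncompact, then $L$ is quasi-split, so $G$ has a pair of type $a_J$. Each vector of $V^{a_J}$ therefore comes from a split torus of $G$, and its dominant conjugate is fixed by $\sigma_0$. This gives $I\supseteq I_0$.

Next suppose that $(\delta,B,T)$ is a marked point of type $a_f$ or $a_J$ with a central logarithm $c$. Then $\delta$ preserves a splitting of $L$. By (S1), the pairs in $L$ normalized by $\delta$ correspond bijectively to the pairs in $L_\delta$, compatibly with $\sigma$. They are conjugate under $L_\delta$. So each of them with real torus, once extended by $U$, gives a marking of $\delta$ with the same logarithm $c$. The pairs of $L_\delta$ defined over $\R$ give markings of type $a_J$, and its fundamental pairs give markings of type $a_f$.

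We check that a fundamental pair of $L_\delta$ is of Whittaker type exactly when the corresponding pair in $G$ is $J$-noncompact. Take a splitting preserved by $\delta$ and based on the latter pair. For $\alpha\in J$ write $[X_\alpha,\sigma X_\alpha]=\epsilon_\alpha\alpha^\vee$. The number $\epsilon_\alpha$ is real, and it is positive exactly when $\alpha$ is noncompact. It is constant on $\delta$-orbits because $\delta$ is real. Let $Y=\sum X_\alpha$ be the sum over one orbit. A difference of distinct simple roots is not a root, so
\[
[Y,\sigma Y]=\epsilon_\alpha\sum\alpha^\vee .
\]
The sum on the right is a positive multiple of the coroot of $L_\delta$ that belongs to $Y$. This proves the assertion.

It follows that $\delta$ has a marking of type $a_J$ of this form if and only if it has a $J$-noncompact fundamental marking of this form. Indeed, both conditions say that $L_\delta$ is quasi-split.

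Suppose now that some marked point has a $J$-noncompact fundamental pair. Its symbol is $\iota(a_f,\lambda)$, with $\lambda\in\fa$. By (M2) we may assume its logarithm is $\lambda/2$. By what we have just shown, $\iota(a_J,\lambda)$ is realized. Since $\lambda$ is central, so is $\iota(b,\lambda)$, by (M1). Corollary \ref{cor:symbol} gives $\lambda\in\cL_I$, and hence \eqref{eq:spec}.

Conversely, let $\lambda\in\cL_I\cap\fa$. By Corollary \ref{cor:symbol} and (M1), the symbol $\iota(a_J,\lambda)$ is realized. By (M2) it is realized by a marked point with logarithm $\lambda/2$. That point normalizes a $J$-noncompact fundamental pair.
\end{proof}

\subsection{Langlands packets}

We return to general $G$ and use the Langlands classification in the form of \cite[Theorem 6.1]{ALTV}. The irreducible admissible representations of $G(\R)$ correspond to the $G(\R)$-conjugacy classes of triples $\Gamma=(T,\chi,R^+)$. Here $T$ is a maximal torus over $\R$, $\chi$ is a genuine character of a canonical double cover of $T(\R)$, and $R^+$ is a positive system of imaginary roots for which $d\chi$ is weakly dominant. There are two further conditions:

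\begin{itemize}
\item[(L1)] the simple roots of $R^+$ orthogonal to $d\chi$ are noncompact;
\item[(L2)] $\chi$ satisfies a parity condition at the real roots orthogonal to $d\chi$.
\end{itemize}

The correspondence is compatible with automorphisms and with twists by characters of $G(\R)$.

Let $M$ be the centralizer of the split part of $T$. It is cuspidal, and its Weyl group $\Omega_M$ is that of the imaginary roots. This group preserves (L2). The Langlands packet containing the representation attached to $\Gamma$ consists of the representations attached to those $w\Gamma$, $w\in\Omega_M$, that satisfy (L1); see \cite{La89, Sh82} and \cite[Chapters 11--13]{ABV}.

Let $\Pi$ be a nonempty $(\theta,\varpi)$-stable Langlands packet. Fix the triple $\Gamma$ of one member. Let $J$ be the set of simple roots of $R^+$ orthogonal to $d\chi$, regarded as a set of simple roots of $M$.

\begin{lemma}\label{lem:packet}
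The packet $\Pi$ is in bijection with the set of $M(\R)$-conjugacy classes of $J$-noncompact fundamental pairs in $M$. There is an element $\delta_\Pi\in\tG(\R)$ normalizing $M$ such that the operation on $\Pi$ corresponds to conjugation by $\delta_\Pi^{-1}$. The diagram automorphism of $M$ induced by $\delta_\Pi$ preserves $J$.
\end{lemma}

\begin{proof}
Attach to $w\Gamma$ the pair in $M$ given by $T$ and $wR^+$. It is $J$-noncompact exactly when $w\Gamma$ satisfies (L1). Every fundamental pair in $M$ is $M(\R)$-conjugate to one of these pairs. So for the bijection we must show that if $w\Gamma$ and $w'\Gamma$ are conjugate under $G(\R)$, then $w'w^{-1}$ has a representative in $M(\R)$.

The conjugating element normalizes $T$, and so defines a Weyl group element $n$ commuting with $\sigma$. Then $n^{-1}w'w^{-1}$ commutes with $\sigma$ and preserves $wR^+$. Any Weyl group element that commutes with $\sigma$ and preserves a positive system of imaginary roots has a representative in $G(\R)$ \cite[Propositions 3.12 and 4.16]{Vo82}. Hence $w'w^{-1}$ has one. This representative centralizes the split part of $T$, so it lies in $M(\R)$.

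Since $\Pi$ is stable, there are $\delta_\Pi\in\tG(\R)$ and $w_1\in\Omega_M$ such that
\[
\varpi^{-1}\cdot\delta_\Pi^{-1}\Gamma=w_1\Gamma .
\]
The element $\delta_\Pi$ normalizes $T$, $M$ and $\Omega_M$. The character $\varpi$ of $T(\R)$ is $\Omega_M$-invariant, and its differential vanishes on the coroots. So $J$ is preserved, and the operation carries $w\Gamma$ to $(\delta_\Pi^{-1}w\delta_\Pi)w_1\Gamma$. The positive system of this last triple is $\delta_\Pi^{-1}(wR^+)$.
\end{proof}

The element $\delta_\Pi$ acts with finite order on $X_*(T)$. Thus $\tM=M\delta_\Pi$ is a twisted space of the kind considered in Part 2.

\begin{theorem}\label{thm:L}
Let $\Pi$ be any nonempty $(\theta,\varpi)$-stable Langlands packet for $G(\R)$. Its twistpacket is nonempty if and only if
\[
\lambda_0\in\fa+Q_I+NX_0 ,
\]
where all terms are those of Section \ref{sec:noncompact} for the space $\tM$ and the set $J$.
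\end{theorem}

\begin{proof}
By Lemma \ref{lem:packet}, $\Pi$ has a fixed member if and only if an element of $M(\R)\delta_\Pi$ normalizes a $J$-noncompact fundamental pair in $M$. Such pairs exist because $\Pi$ is nonempty. Now apply Proposition \ref{prop:noncompact} to $\tM$.
\end{proof}

For discrete series we have $M=G$, $J=\emptyset$ and $I=D$. The condition is then that of Corollary \ref{cor:fund}, in agreement with \cite[Lemma 9.2]{Sh}. For limits of discrete series it can be strictly stronger.

\begin{example}
Let $G=SU(2,2)$, let $\theta$ be complex conjugation of entries, and let $\varpi=1$. The classes of fundamental pairs correspond to the sequences of two plus signs and two minus signs, and $\theta$ reverses a sequence. The sequence $({+}{-}{-}{+})$ is fixed, so $\theta$-fundamental elements exist.

Take the packet of limits of discrete series whose infinitesimal character is the sum of the first and third fundamental weights. It is stable, and $J$ consists of the middle simple root. Its four members correspond to the sequences whose middle signs differ. None of them is fixed.
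\end{example}

\subsection{Adams-Johnson packets}

Assume again that $G$ is cuspidal. Consider the packet of \cite{AJ87} attached to an elliptic $u$-regular Arthur parameter with regular infinitesimal character; see \cite[Section 7.4]{Sh}. Let $J$ be the set of simple roots of the attached $c$-Levi group.

Let $P$ be a parabolic subgroup of type $J$ opposite to $\sigma P$. The parameter determines a character $\chi_P$ of $(P\cap\sigma P)(\R)$, and cohomological induction gives a representation $\pi(P)$. The map $P\mapsto\pi(P)$ is a bijection from the $G(\R)$-conjugacy classes of such $P$ to the packet \cite[Lemma 2.10]{AJ87}, \cite[Lemma 7.5]{Sh}. We say that the inducing data are \emph{$(\theta,\varpi)$-stable} if $\theta^*J=J$ and $\varpi^{-1}\cdot(\chi_P\circ\theta)=\chi_{\theta^{-1}P}$ for all $P$.

\begin{theorem}\label{thm:AJ}
Suppose the inducing data of an Adams-Johnson packet are $(\theta,\varpi)$-stable. Then its twistpacket is nonempty if and only if
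\[
\lambda_0\in\fa+\R Q_J+Q+NX_0 .
\]
\end{theorem}

\begin{proof}
The operation carries $\pi(P)$ to $\pi(\theta^{-1}P)$. So $\pi(P)$ is fixed if and only if an element of $\tG(\R)$ normalizes $P$. Apply Proposition \ref{prop:parab}.
\end{proof}

For $PU(p,q)$ as in Example \ref{ex:unitary}, the condition always holds when $q$ is even. When $q$ is odd it holds exactly if $J$ contains the middle simple root. Thus an Adams-Johnson twistpacket can be nonempty while all twistpackets of discrete series are empty.

\end{document}
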